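\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Susp}{\mathrm{Susp}}
\newcommand{\Runs}{\mathrm{Runs}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}

\title{When Bisimilarity Preserves Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
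In a concurrent game structure, a strategy is usually a function from histories of states to actions. Gutierrez, Harrenstein, Perelli, and Wooldridge showed that, with such strategies, bisimilar structures can disagree on the existence of a Nash equilibrium, and they found some classes of games in which this does not happen. We determine exactly when it happens for finite structures. Two such structures have equilibria for the same Borel goals if and only if they have equilibria for the same $\omega$-regular goals, and this property is decidable. It is \EXP-complete for every fixed number $n\ge3$ of players, even on bisimilar structures. We also characterise the preservation of equilibrium traces under arbitrary preferences over traces, and show that it has the same complexity. For two players, we remove the closure hypothesis from the invariance theorem of Gutierrez et al.\ and extend the theorem from win/lose goals to arbitrary preference relations over runs.
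\end{abstract}

\section{Introduction}

Bisimilar systems satisfy the same temporal logic formulae, and verification tools rely on this when they replace a system by a smaller one. If the components of the system pursue goals of their own, the behaviours of interest are those sustained by a Nash equilibrium. Gutierrez, Harrenstein, Perelli, and Wooldridge~\cite{GHPW19} discovered that the replacement is then unsound. With the usual \emph{run-based} strategies, which see the states visited but not the actions played, one of two bisimilar three-player structures can have an equilibrium while the other has none.

They recovered invariance by changing the model of strategies. For run-based strategies themselves, they proved invariance in Boolean game structures and in two-player games. Their two-player results assume win/lose goals that either depend only on traces or satisfy a condition called $K$-closedness. Another sufficient condition for transferring equilibria is the game simulation of Bouyer, Brenguier, Markey, and Ummels~\cite{BBMU15}. Between the counter-example and these sufficient conditions lies the following question.
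\begin{center}
\emph{Which bisimilar structures agree on Nash equilibria, whatever the players' goals?}
\end{center}
We answer it for finite structures and any number of players.

Our main result concerns the \emph{existence} of equilibria. We show that some Borel goals over traces yield an equilibrium in~$M$ and none in~$M'$ exactly when there is a certain labelled tree, which we call a certificate. Certificates do not mention goals and can be recognised by a tree automaton. It follows that the question is decidable, and that the separating goals can always be taken to be $\omega$-regular. One can also decide whether \emph{all} structures bisimilar to a given one agree on the existence of equilibria. Both problems are \EXP-complete for every fixed $n\ge3$.

We obtain a parallel result for the \emph{traces} sustained in equilibrium. They are preserved for all preferences over traces exactly when the structures are related by a preorder that we call deviation containment. This gives one precise answer to the question, raised in~\cite{GHPW19}, of which behavioural equivalence suits Nash equilibrium. Our lower bound shows that no relation decidable in polynomial time can replace it, even on bisimilar pairs.

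Finally, we give a local condition that guarantees preservation in finite and infinite structures alike. Every two-player structure satisfies it. As a result, the two-player theorem of~\cite{GHPW19} holds without $K$-closedness and for arbitrary preference relations. Table~\ref{tab:summary} collects the results. Throughout, structures are deterministic and strategies are pure.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
What is preserved & Preferences & $n\le2$ & Fixed $n\ge3$\\
\midrule
existence of equilibria & Borel goals & always & iff no certificate exists (Th.~\ref{thm:existence})\\
equilibrium traces & trace-based & always & iff $M\sqsubseteq M'$ (Th.~\ref{thm:traces})\\
equilibrium computations & run-based & always & if $M'$ is reconcilable (Th.~\ref{thm:reconcilable})\\
\bottomrule
\end{tabular}
\caption{Preservation of run-based equilibria from $M$ to a bisimilar $M'$. The column $n\le2$ is Corollary~\ref{cor:two}. The first two conditions in the last column are for finite structures and are \EXP-complete (Theorem~\ref{thm:main}).}
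\label{tab:summary}
\end{table}

\subsection{A Motivating Example}\label{sec:example}

The following variant of the counter-example in~\cite{GHPW19} will be the starting point of our lower bound. In the structure~$M_0$ of Figure~\ref{fig:example}, player~$3$ chooses the next state at~$s_0$ and at~$r$. At~$s_1$ and~$s_2$, players~$1$ and~$2$ each choose a bit, and the next state depends on whether the bits agree. Proposition~$p_1$ holds at~$y_1$, proposition~$p_2$ at~$y_2$, and proposition~$p_3$ at~$s_1$ and~$x$. Player~$i$ has the goal~$\F p_i$, that is, she wants $p_i$ to hold eventually.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,
 st/.style={circle,draw,minimum size=1.8em,inner sep=0pt},
 lb/.style={fill=white,inner sep=1.5pt,font=\footnotesize}]
\node[st] (s0) at (0,0) {$s_0$};
\node[st,label=above:{$p_3$}] (s1) at (2,1) {$s_1$};
\node[st] (s2) at (2,-1) {$s_2$};
\node[st] (r) at (4.3,-1) {$r$};
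\node[st,label=right:{$p_3$}] (x) at (4.3,-2.1) {$x$};
\node[st,label=right:{$p_1$}] (y1) at (7,1) {$y_1$};
\node[st,label=right:{$p_2$}] (y2) at (7,-1) {$y_2$};
\draw[->] (-.9,0) -- (s0);
\draw[->] (s0) -- node[lb]{$3$} (s1);
\draw[->] (s0) -- node[lb]{$3$} (s2);
\draw[->] (s1) -- node[lb]{$=$} (y1);
\draw[->] (s1) -- node[lb,pos=.35]{$\ne$} (y2);
\draw[->] (s2) -- node[lb]{$\ne$} (r);
\draw[->] (s2) -- node[lb]{$=$} (x);
\draw[->] (r) -- node[lb,pos=.7]{$3$} (y1);
\draw[->] (r) -- node[lb]{$3$} (y2);
\end{tikzpicture}
\caption{The structure $M_0$. The states $x$, $y_1$, and $y_2$ are sinks.}
\label{fig:example}
\end{figure}

This game has no equilibrium. If play passes through~$s_1$, then one of players~$1$ and~$2$ loses and can win by flipping her bit. If it passes through~$r$, then player~$3$ would rather move to~$s_1$. If it ends in~$x$, then the strategy of player~$3$ sends the history $s_0s_2r$ to some~$y_i$, and player~$i$ wins by flipping her bit at~$s_2$.

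Now split $r$ into a copy~$r_1$, reached by the bits $(1,0)$, and a copy~$r_2$, reached by $(0,1)$. The result is bisimilar to~$M_0$ and has an equilibrium: move to~$s_2$, play $(0,0)$, and send $r_1$ to~$y_2$ and $r_2$ to~$y_1$. The difference is that in~$M_0$ a single continuation has to deter two possible deviators. In other structures such a continuation may always be available, and our task is to tell the cases apart.

\section{Preliminaries}

We work in the model of~\cite{AHK02,GHPW19}, which we recall here.

\subsection*{Concurrent Game Structures}
A \emph{concurrent game structure} is a tuple $M=(\Ag,\AP,\Ac,\St,s^0_M,\lambda,\delta)$. It has players $\Ag=\{1,\dots,n\}$, propositions~$\AP$, actions~$\Ac$, states~$\St$, an initial state~$s^0_M$, and a labelling $\lambda\colon\St\to2^{\AP}$. At a state~$s$, player~$i$ has a non-empty set $\Ac_i(s)\subseteq\Ac$ of actions, and she is \emph{active} at~$s$ if she has at least two. The \emph{directions} at~$s$ are the elements of $\Dir(s)=\prod_i\Ac_i(s)$, and each $d\in\Dir(s)$ leads to a \emph{successor} $\delta(s,d)$.

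Unreachable states are always discarded, and $M_s$ denotes $M$ started at~$s$. A structure is \emph{finite} if $\AP$, $\Ac$, and $\St$ are. As an input to an algorithm, it is given with $\delta$ as an explicit table. Structures that we compare have the same players and propositions.

\subsection*{Computations, Runs, and Traces}
A \emph{computation} is a sequence $d_0d_1\cdots$ with $d_k\in\Dir(s_k)$, where $s_0=s^0_M$ and $s_{k+1}=\delta(s_k,d_k)$. It induces the \emph{run} $s_0s_1\cdots$ and the \emph{trace} $\lambda(s_0)\lambda(s_1)\cdots$. The \emph{finite computation} $d_0\cdots d_{k-1}$, which may be empty, induces the \emph{finite run} $s_0\cdots s_k$.

\subsection*{Bisimilarity}
A \emph{bisimulation} is a relation between states such that related states have the same label and the same directions, and each direction takes them to related states. Two structures are \emph{bisimilar} if a bisimulation relates their initial states. They then have the same computations, and each computation induces statewise bisimilar runs, and so the same trace, in both.

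Two structures bisimilar to~$M$ play a special role. The first, $M_{\min}$, is the quotient of~$M$ by bisimilarity. The second, $M_{\max}$, remembers the last direction. Its initial state is $(\bot,s^0_M)$, a state $(d,s)$ has the label and actions of~$s$, and direction~$d'$ takes it to $(d',\delta(s,d'))$. For finite~$M$, both can be computed in polynomial time.

\section{Games on Concurrent Game Structures}

\subsection*{Strategies and Preferences}
A \emph{profile}~$f$ assigns to each finite computation a direction at the state it reaches. Its $i$-th component~$f_i$ is the \emph{strategy} of player~$i$. Following~$f$ produces a computation~$\kappa(f)$, the \emph{outcome}. A strategy or profile is \emph{run-based in~$M$} if its value depends only on the induced finite run, and we then also regard it as a function of finite runs.

The \emph{preference} of player~$i$ is an arbitrary binary relation~$\prec_i$ on computations, where $\kappa\prec_i\kappa'$ means that she strictly prefers~$\kappa'$. It is \emph{run-based in~$M$} if it depends only on the runs induced in~$M$. It is \emph{trace-based} if it is given by a relation on $(2^{\AP})^\omega$, in which case it makes sense, and is run-based, in every structure. A \emph{goal}~$\Gamma_i$ is the preference for computations in a set~$\Gamma_i$ over those outside it. By Borel, $\omega$-regular, and LTL goals we mean trace-based goals given by subsets of $(2^{\AP})^\omega$ of these kinds.

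\subsection*{Nash Equilibrium and Deviations}
An \emph{equilibrium} of~$M$ is a run-based profile~$f$ such that no player~$i$ has a run-based strategy~$g_i$ with $\kappa(f)\prec_i\kappa(f_{-i},g_i)$. Its outcome and the trace of that outcome are said to be \emph{sustained} in~$M$.

Let $f$ be any profile. A computation $d_0d_1\cdots$ is an \emph{$i$-deviation} from~$f$ if every~$d_k$ agrees with $f(d_0\cdots d_{k-1})$ outside coordinate~$i$. We allow $i$ to range over $I=\Ag\cup\{0\}$, so that $\kappa(f)$ is the only $0$-deviation. We write $\Runs_i(f)$ and $\Tr_i(f)$ for the sets of runs and traces of the $i$-deviations from~$f$.

\begin{lem}\label{lem:deviation}
A run-based profile $f$ is an equilibrium if and only if no player~$i$ has an $i$-deviation~$\kappa$ from~$f$ with $\kappa(f)\prec_i\kappa$.
\end{lem}
\begin{proof}
Every $\kappa(f_{-i},g_i)$ is an $i$-deviation. Conversely, let $d_0d_1\cdots$ be an $i$-deviation with run $s_0s_1\cdots$. Let $g_i$ play the $i$-th component of~$d_k$ at $s_0\cdots s_k$, and agree with~$f_i$ elsewhere. Then $g_i$ is run-based and $\kappa(f_{-i},g_i)=d_0d_1\cdots$.
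\end{proof}

The equilibria of all structures in a bisimulation class therefore lie between two extremes.

\begin{lem}\label{lem:sandwich}
Let $M'$ be bisimilar to $M$, and fix any preferences. Every equilibrium of $M_{\min}$ is an equilibrium of~$M'$, and every equilibrium of~$M'$ is an equilibrium of~$M_{\max}$.
\end{lem}
\begin{proof}
The condition in Lemma~\ref{lem:deviation} mentions only computations, so we need only check that the profile remains run-based. Finite computations with the same run in~$M'$ have statewise bisimilar, and hence equal, runs in~$M_{\min}$. In~$M_{\max}$, a finite run determines its computation, so every profile is run-based.
\end{proof}

\subsection*{Suspects}
For $i\in I$, let $\Reach_i(s,d)$ be the set of states $\delta(s,d')$ such that $d'\in\Dir(s)$ agrees with~$d$ outside coordinate~$i$. Following~\cite{BBMU15}, the \emph{suspects} for a move from~$s$ to~$t$, when $d$ was prescribed, are
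\[
\Susp(s,d,t)=\{i\in I: t\in\Reach_i(s,d)\}.
\]
This set is $I$ if $t=\delta(s,d)$, and otherwise contains only players active at~$s$. For a run-based profile~$f$ and a run $s_0s_1\cdots$, the definitions give
\begin{equation}\label{eq:suspects}
s_0s_1\cdots\in\Runs_i(f)\quad\text{iff}\quad i\in\Susp(s_k,f(s_0\cdots s_k),s_{k+1})\text{ for all }k.
\end{equation}

\section{Preservation of Equilibrium Traces}\label{sec:traces}

In this section and the next, $M$ and $M'$ are finite structures, which need not be bisimilar. We let $U$ be the disjoint union of their sets of states, and $V$ the set of labels that occur in them.

\subsection*{Deviation Containment}
Write $M\sqsubseteq M'$ if for every run-based profile~$f$ of~$M$ there is a run-based profile~$g$ of~$M'$ such that
\[
\Tr_i(g)\subseteq\Tr_i(f)\quad\text{for all }i\in I.
\]
For $i=0$ this says that the two outcomes have the same trace. We call~$\sqsubseteq$ \emph{deviation containment}. It is modelled on alternating trace containment~\cite{AHKV98}, except that one profile must serve all the coalitions $\Ag\setminus\{i\}$ at once. Let $\Tr^k_i(f)$ be the set of prefixes of length $k+1$ of the traces in $\Tr_i(f)$.

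\begin{thm}\label{thm:traces}
The following are equivalent.
\begin{enumerate}
\item $M\sqsubseteq M'$.
\item For all trace-based preferences, every trace sustained in~$M$ is sustained in~$M'$.
\item For all LTL goals and LTL formulae~$\varphi$ whose only temporal operator is~$\X$, if some trace sustained in~$M$ satisfies~$\varphi$, then so does some trace sustained in~$M'$.
\item For every run-based profile $f$ of~$M$ and every~$k$, there is a run-based profile~$g$ of~$M'$ with $\Tr^k_i(g)\subseteq\Tr^k_i(f)$ for all $i\in I$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:deviation} shows that (1) implies~(2), and clearly (2) implies~(3).

Assume (3), and fix $f$ and~$k$. Give player~$i$ the goal that the first $k+1$ labels form a word outside $\Tr^k_i(f)$. Let $\varphi$ say that they form the unique word in $\Tr^k_0(f)$. No $i$-deviation from~$f$ meets the goal of player~$i$, so $f$ is an equilibrium, and its trace satisfies~$\varphi$. Hence $M'$ has an equilibrium~$g$ whose trace satisfies~$\varphi$. Every player loses under~$g$, since $\Tr^k_0(f)\subseteq\Tr^k_i(f)$. By Lemma~\ref{lem:deviation}, no $i$-deviation from~$g$ meets the goal of player~$i$. This proves~(4).

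Assume (4), fix~$f$, and let $g^k$ be the profile obtained for~$k$. There are countably many finite runs of~$M'$, with finitely many directions at each. So a subsequence of $(g^k)$ converges pointwise to a run-based profile~$g$. The set $\Tr^m_i(g)$ depends on finitely many values of~$g$. It therefore equals $\Tr^m_i(g^k)$ for some $k\ge m$, and is contained in $\Tr^m_i(f)$. Now let $\tau\in\Tr_i(g)$. The finite prefixes of $i$-deviations from~$f$ whose labels follow~$\tau$ form an infinite, finitely branching tree. K\"onig's lemma gives $\tau\in\Tr_i(f)$, which proves~(1).
\end{proof}

\subsection*{Deciding Deviation Containment}
Condition~(4) can be checked for all~$k$ together by a fixed-point computation.

\begin{thm}\label{thm:traces-upper}
Whether $M\sqsubseteq M'$ is decidable in exponential time, even when the number of players is part of the input.
\end{thm}
\begin{proof}
Let $\mathcal S$ consist of~$I$ and of all sets of players that are active together at some state. It is closed under intersection with sets of suspects. It also has polynomial size, since $|\mathcal S|\le1+\sum_{s\in U}|\Dir(s)|$; this observation is from~\cite{BBMU15}.

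A \emph{test of depth~$k$} is a tuple $A=(A_i)_{i\in I}$ of subsets of~$V^k$. Let $\type(A)$ be the set of pairs $(s,S)\in U\times\mathcal S$ for which some run-based profile~$f$ from~$s$ has $\Tr^k_i(f)\subseteq\lambda(s)A_i$ for all $i\in S$. Condition~(4) of Theorem~\ref{thm:traces} holds if and only if the initial states have the same label and every type containing $(s^0_M,I)$ contains $(s^0_{M'},I)$. Necessity is immediate. For sufficiency, use the test with $\lambda(s^0_M)A_i=\Tr^k_i(f)$.

It remains to compute the set $\mathcal T_k$ of types of tests of depth~$k$. The types in $\mathcal T_0$ are the sets $\{(s,S):S\subseteq B\}$ for $B\subseteq I$. A test~$A$ of depth $k+1$ is the same as an arbitrary family $(A^v)_{v\in V}$ of tests of depth~$k$, via $A_i=\bigcup_v vA^v_i$. A run-based profile~$f$ from~$s$ is the same as a direction~$d$ together with an arbitrary run-based profile~$f^t$ from each successor~$t$, and
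\[
\Tr^{k+1}_i(f)=\lambda(s)\bigcup_{t\in\Reach_i(s,d)}\Tr^k_i(f^t).
\]
Hence $(s,S)\in\type(A)$ if and only if there is $d\in\Dir(s)$ such that
\[
(t,\,S\cap\Susp(s,d,t))\in\type(A^{\lambda(t)})\quad\text{for every successor $t$ of $s$}.
\]
So $\mathcal T_{k+1}$ is determined by~$\mathcal T_k$. With $m=|U||\mathcal S|$, it can be computed by inspecting at most $2^{m|V|}$ families of types. Appending~$V$ to every~$A_i$ does not change the type, so $\mathcal T_k\subseteq\mathcal T_{k+1}$. The sequence is therefore constant after at most $2^m$ steps.
\end{proof}

\section{Preservation of the Existence of Equilibria}\label{sec:existence}

Deviation containment is sufficient for preserving the existence of equilibria. When it fails, however, $M'$ may lose one equilibrium and keep another. To separate the structures we must find goals that defeat every profile of~$M'$ at once. We shall search instead for the strategies that witness this, and recover the goals from them afterwards.

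\subsection*{The Suspect Game}
We use a version of the suspect game of~\cite{BBMU15} that records the trace so far. It is played by Eve and Adam on \emph{positions} $(w,s,S)\in V^*\times U\times2^{\Ag}$. In one round, Eve picks $d\in\Dir(s)$, Adam picks a successor~$t$ of~$s$, and play moves to
\[
(w\lambda(s),\;t,\;S\cap\Susp(s,d,t)).
\]
Along an infinite play, the first components converge to a word $\tau\in V^\omega$, the \emph{trace} of the play. The third components decrease, and their final value is the \emph{limit set}. None of this depends on goals.

Given trace-based goals $\Gamma_1,\dots,\Gamma_n$, let $L(\tau)=\{i:\tau\notin\Gamma_i\}$ be the set of players who lose on~$\tau$. Eve wins a play with trace~$\tau$ if its limit set is contained in~$L(\tau)$, and Adam wins otherwise. Deleting finitely many initial rounds does not change the winner.

Let $W$ be a set of positions and $L\subseteq\Ag$. A computation $d_0d_1\cdots$ of~$M$ or~$M'$, with run $s_0s_1\cdots$ and trace $v_0v_1\cdots$, is \emph{$(L,W)$-safe} if
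\[
(v_0\cdots v_k,\;t,\;L\cap\Susp(s_k,d_k,t))\in W
\]
for all $k$ and all successors $t\ne s_{k+1}$ of~$s_k$. The next lemma is the characterisation of equilibria in~\cite{BBMU15}, adapted to our setting.

\begin{lem}\label{lem:safe}
Fix trace-based goals, and let $W$ be Eve's winning region. A computation with trace~$\tau$ is sustained if and only if it is $(L(\tau),W)$-safe.
\end{lem}
\begin{proof}
Once Eve's strategy is fixed, a play is determined by its states. Her strategies from $(w,s,S)$ thus amount to run-based profiles~$f$ from~$s$. By~\eqref{eq:suspects}, if Adam follows the run~$\rho$, the limit set is $\{i\in S:\rho\in\Runs_i(f)\}$. So $(w,s,S)\in W$ if and only if some such~$f$ has $w\Tr_i(f)\cap\Gamma_i=\emptyset$ for all $i\in S$.

A run-based profile with outcome $d_0d_1\cdots$ is given by independent choices of a continuation $f^{k,t}$ after each finite run $s_0\cdots s_kt$ with $t\ne s_{k+1}$. The traces of its $i$-deviations are~$\tau$ and the members of $v_0\cdots v_k\Tr_i(f^{k,t})$ for those $k,t$ with $i\in\Susp(s_k,d_k,t)$. By Lemma~\ref{lem:deviation}, it is an equilibrium if and only if these traces avoid~$\Gamma_i$ for every $i\in L(\tau)$. By the first paragraph, such continuations exist exactly when the computation is $(L(\tau),W)$-safe.
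\end{proof}

A \emph{choice} at a position is a direction, in Eve's case, and a map from directions to successors, in Adam's. A strategy is \emph{positional} if its choice depends only on the current position. It may thus depend on the whole trace so far, but not on the states visited earlier.

\begin{lem}\label{lem:positional}
For any trace-based goals, each of Eve and Adam has a positional strategy that wins from every position of her or his winning region.
\end{lem}
\begin{proof}
Let $Z$ be the winning region of the player in question, and fix a winning strategy~$\sigma_p$ from each $p\in Z$. To every $q=(w,s,S)\in Z$ we attach a finite play~$h(q)$. It will start at some $p\in Z$, follow~$\sigma_p$, end at~$q$, and have third component~$S$ throughout. The positional strategy~$\sigma$ makes at~$q$ the choice that $\sigma_p$ makes after~$h(q)$. Outside~$Z$ it is arbitrary.

We define $h(q)$ by induction on~$|w|$. Call $q'\in Z$ a \emph{parent} of~$q$ if it has third component~$S$ and some round that follows~$\sigma$ leads from~$q'$ to~$q$. There are finitely many parents, all with first component of length $|w|-1$. If there are none, let $h(q)$ be the play at~$q$ with no rounds. Otherwise, take a parent~$q'$ for which $h(q')$ is longest, and extend $h(q')$ by such a round.

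A round from $q\in Z$ that follows~$\sigma$ extends $h(q)$ in accordance with a winning strategy, so it ends in~$Z$. Consider a play $q_0q_1\cdots$ from~$Z$ that follows~$\sigma$, with trace~$\tau$ and limit set~$S$. Suppose that the third component is~$S$ from~$q_m$ onwards. For $j\ge m$, the position~$q_j$ is a parent of~$q_{j+1}$, so $h(q_{j+1})$ is strictly longer than~$h(q_j)$. Hence the plays $h(q_j)$, for $j\ge m$, have unbounded length, and each starts at a position whose first component is no longer than that of~$q_m$. There are finitely many such positions, and the game is finitely branching.

By K\"onig's lemma, there is an infinite play each of whose finite prefixes is a prefix of one of these plays~$h(q_j)$. It starts at some~$p$ and follows~$\sigma_p$, so our player wins it. It has trace~$\tau$ and limit set~$S$, and these determine the winner. So our player also wins $q_0q_1\cdots$.
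\end{proof}

\subsection*{Certificates}
We now forget the goals. Let $W$ be any set of positions, and let $\alpha$ and~$\beta$ be any positional strategies for Eve and Adam, respectively. A set $L\subseteq\Ag$ is \emph{admissible} for $\tau\in V^\omega$ if
\begin{itemize}
\item[(A1)] every play with trace~$\tau$ that starts in~$W$ and follows~$\alpha$ has its limit set contained in~$L$;
\item[(A2)] no play with trace~$\tau$ that starts outside~$W$ and follows~$\beta$ has its limit set contained in~$L$;
\item[(A3)] no computation of~$M'$ with trace~$\tau$ is $(L,W)$-safe.
\end{itemize}
A \emph{certificate} for $(M,M')$ is a tuple $(W,\alpha,\beta,L^*,\kappa^*)$ such that every $\tau\in V^\omega$ has an admissible set, $\kappa^*$ is an $(L^*,W)$-safe computation of~$M$, and $L^*$ is admissible for the trace of~$\kappa^*$.

We need two standard facts. First, a nondeterministic B\"uchi word automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities~\cite{Pit07}. Second, emptiness of a parity tree automaton of size~$z$ with $p$ priorities is decidable in time $z^{O(p)}$, and if the automaton accepts any tree, it accepts a regular one, that is, one whose labelling is computed by a finite automaton~\cite{GTW02}.

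\begin{lem}\label{lem:automaton}
It is decidable whether $(M,M')$ has a certificate, and for fixed~$n$ this takes exponential time. If there is a certificate, there is one for which $\{\tau: L\text{ is admissible for }\tau\}$ is $\omega$-regular for every~$L$.
\end{lem}
\begin{proof}
We treat each of the $2^n$ values of~$L^*$ separately. The size bounds below are for fixed~$n$, and the constructions are effective for all~$n$.

Encode $(W,\alpha,\beta,\kappa^*)$ as a labelling~$Y$ of the tree~$V^*$. The label $Y(w)$ gives the restrictions of $W$, $\alpha$, and~$\beta$ to the positions with first component~$w$. In addition, if $\kappa^*=d_0d_1\cdots$ has run $s_0s_1\cdots$, then the node $\lambda(s_0)\cdots\lambda(s_{k-1})$ is \emph{marked} with $(s_k,d_k)$. The alphabet has exponential size. That the marks describe an $(L^*,W)$-safe computation of~$M$ is a condition on the root and on parent--child pairs. A safety tree automaton with polynomially many states checks it by remembering the parent's mark.

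Read the branch $\tau=v_0v_1\cdots$ as the word $(Y(\epsilon),v_0)(Y(v_0),v_1)\cdots$. For each~$L$, we build a B\"uchi automaton~$\mathcal N_L$ with polynomially many states that accepts this word if and only if $L$ is \emph{not} admissible for~$\tau$. It first guesses which condition fails.
\begin{itemize}
\item For (A1) or (A2), it guesses when and where the offending play starts, and checks against the current letter that this position is inside, respectively outside,~$W$. It then follows the play, storing the current pair $(s,S)$. It checks that $\lambda(s)$ is the current letter of~$\tau$, reads the choices of~$\alpha$, respectively~$\beta$, from the input, and guesses the opponent's moves. At some point it guesses that $S$ has reached its limit and checks that $S\not\subseteq L$, respectively $S\subseteq L$. From then on it stays in accepting states, and blocks if $S$ changes.
\item For (A3), it guesses a computation of~$M'$ with trace~$\tau$, storing the current pair $(s_k,d_k)$. It checks the safety condition for~$k$ on reading $Y(v_0\cdots v_k)$, and accepts if no check ever fails.
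\end{itemize}

A correctly marked tree is a certificate if and only if it has no branch that is accepted by all the~$\mathcal N_L$, and no branch that is marked throughout and accepted by~$\mathcal N_{L^*}$. As the number of sets~$L$ is fixed, one B\"uchi automaton with polynomially many states recognises these forbidden branches. We determinise and complement it, run it on all branches, and take the product with the automaton for the marks. The result is a parity tree automaton of exponential size, with polynomially many priorities, that accepts exactly the certificates with the given~$L^*$. This proves the first claim.

If there is a certificate, then there is a regular one. In a regular tree, the word read along~$\tau$ is computed from~$\tau$ by a finite transducer. The set of those~$\tau$ whose word $\mathcal N_L$ rejects is therefore $\omega$-regular.
\end{proof}

The three lemmas yield our characterisation.

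\begin{thm}\label{thm:existence}
For finite structures $M$ and $M'$, the following are equivalent.
\begin{enumerate}
\item For some Borel goals, $M$ has an equilibrium and $M'$ has none.
\item There is a certificate for $(M,M')$.
\item For some $\omega$-regular goals, $M$ has an equilibrium and $M'$ has none.
\end{enumerate}
These conditions are decidable, and in exponential time for every fixed number of players.
\end{thm}
\begin{proof}
Assume (1), and let $W$ be Eve's winning region. The trace of a play depends continuously on the play, and having a given limit set is a Borel condition. So Eve's winning condition is Borel. Turn-based games with Borel winning conditions are determined~\cite{Mar75}, so Adam wins from every position outside~$W$. Take $\alpha$ and~$\beta$ from Lemma~\ref{lem:positional}. For every~$\tau$, the set $L(\tau)$ satisfies (A1) and~(A2) because these strategies are winning. It satisfies~(A3) by Lemma~\ref{lem:safe}, since $M'$ has no equilibrium. Let $\kappa^*$ be a computation sustained in~$M$, and let $L^*$ be the set of players who lose on it. By Lemma~\ref{lem:safe}, $\kappa^*$ is $(L^*,W)$-safe. This proves~(2).

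Assume (2), and take a certificate as in the second claim of Lemma~\ref{lem:automaton}. Order the subsets of~$\Ag$ with $L^*$ first. Let $L(\tau)$ be the first set admissible for~$\tau$, and put
\[
\Gamma_i=\{\tau\in V^\omega: i\notin L(\tau)\}.
\]
These goals are Boolean combinations of $\omega$-regular sets, and $L(\tau)$ is the set of players who lose on~$\tau$. By~(A1), the strategy~$\alpha$ wins from every position in~$W$. By~(A2), the strategy~$\beta$ wins from every other position. So $W$ is Eve's winning region for these goals. By~(A3) and Lemma~\ref{lem:safe}, no computation is sustained in~$M'$. The set of players who lose on~$\kappa^*$ is~$L^*$, so the same lemma shows that $\kappa^*$ is sustained in~$M$. This proves~(3).

Finally, (3) implies (1) because $\omega$-regular sets are Borel. Lemma~\ref{lem:automaton} gives the decision procedure.
\end{proof}

\section{Special Cases}\label{sec:special}

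We now give a condition under which not knowing who deviated is harmless. In this section, structures may be infinite and preferences need not be trace-based.

\subsection*{Reconcilable Structures}
A set $S$ of players is \emph{reconcilable} at a state~$u$ if, for every family $(d^i)_{i\in S}$ of directions at~$u$, there is $d\in\Dir(u)$ such that
\[
\Reach_i(u,d)\subseteq\Reach_i(u,d^i)\quad\text{for all }i\in S.
\]
This property passes to subsets. A structure~$M$ is \emph{reconcilable} if, for every state~$s$, direction $d\in\Dir(s)$, and successor $t\ne\delta(s,d)$ of~$s$, the set $\Susp(s,d,t)$ is reconcilable at every state of~$M_t$. We shall use two instances.
\begin{itemize}
\item[(R1)] A set with at most one element is reconcilable everywhere.
\item[(R2)] A pair $\{i,j\}$ is reconcilable wherever no third player is active. Indeed, let $j$ act as in~$d^i$, and let $i$ act as in~$d^j$.
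\end{itemize}

The two-player proof in~\cite{GHPW19} lets a strategy consult a representative of a class of finite computations. We use the same device, with one representative of each run for each suspect.

\begin{lem}\label{lem:merge}
Let $f$ be any profile of a reconcilable structure. Then there is a run-based profile~$g$ with $\kappa(g)=\kappa(f)$ and $\Runs_i(g)\subseteq\Runs_i(f)$ for every player~$i$.
\end{lem}
\begin{proof}
Let $\kappa(f)=d_0d_1\cdots$ have run $\rho^*=s_0s_1\cdots$. For each finite run~$\pi$ we define a direction~$g(\pi)$, a set $S(\pi)\subseteq\Ag$, and finite computations $\kappa_i(\pi)$ for $i\in S(\pi)$. Each $\kappa_i(\pi)$ will induce~$\pi$ and be a prefix of an $i$-deviation from~$f$. Writing $u$ for the last state of~$\pi$, we will also have
\begin{equation}\label{eq:merge}
\Reach_i(u,g(\pi))\subseteq\Reach_i(u,f(\kappa_i(\pi)))\quad\text{for all }i\in S(\pi).
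\end{equation}

For $\pi=s_0\cdots s_k$, put $g(\pi)=d_k$, $S(\pi)=\Ag$, and $\kappa_i(\pi)=d_0\cdots d_{k-1}$. The other finite runs are treated by induction on their length. Let $\pi t$ be one of them, with $\pi$ ending in~$u$, and put
\[
S(\pi t)=S(\pi)\cap\Susp(u,g(\pi),t).
\]
For $i\in S(\pi t)$, inclusion~\eqref{eq:merge} provides a direction from~$u$ to~$t$ that agrees with $f(\kappa_i(\pi))$ outside coordinate~$i$. Append it to $\kappa_i(\pi)$ to obtain $\kappa_i(\pi t)$. The set $S(\pi t)$ is contained in the set of suspects for the step at which $\pi t$ leaves~$\rho^*$, so it is reconcilable at~$t$. We can therefore choose $g(\pi t)$ so that \eqref{eq:merge} holds for~$\pi t$.

By construction, $\kappa(g)=\kappa(f)$. Let $\rho\in\Runs_i(g)$. By~\eqref{eq:suspects}, we have $i\in S(\pi)$ for every finite prefix~$\pi$ of~$\rho$. The computations $\kappa_i(\pi)$ extend one another, and their limit is an $i$-deviation from~$f$ that induces~$\rho$.
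\end{proof}

\begin{thm}\label{thm:reconcilable}
Let $M$ and $M'$ be bisimilar. If $M'$ is reconcilable and the preferences are run-based in~$M'$, then every computation sustained in~$M$ is sustained in~$M'$.
\end{thm}
\begin{proof}
Let $f$ be an equilibrium of~$M$. It is also a profile of~$M'$, with the same outcome and deviations, although it may not be run-based there. Apply Lemma~\ref{lem:merge} in~$M'$ to obtain~$g$. Suppose that $\kappa(g)\prec_i\kappa$ for some $i$-deviation~$\kappa$ from~$g$. Some $i$-deviation~$\kappa'$ from~$f$ induces the same run in~$M'$ as~$\kappa$, so $\kappa(f)\prec_i\kappa'$. This contradicts Lemma~\ref{lem:deviation} for~$f$. Hence $g$ is an equilibrium of~$M'$.
\end{proof}

By (R1), the theorem applies to turn-based structures, where at most one player is active at each state. It also applies whenever distinct directions lead to distinct successors, as they do in the Boolean game structures of~\cite{GHPW19}.

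\subsection*{Two-Player Games}
By (R1) and (R2), every structure with at most two players is reconcilable. Applying Theorem~\ref{thm:reconcilable} in both directions gives the following result.

\begin{cor}\label{cor:two}
Let $M$ and $M'$ be bisimilar structures with at most two players. For all preferences that are run-based in both, $M$ and $M'$ sustain the same computations.
\end{cor}

The assumption that preferences are run-based cannot be dropped, by the two-player counter-example in~\cite[Section~5]{GHPW19}. The theorem for run-based goals in that section makes a further assumption. Let $\equiv_K$ be the least equivalence that relates any two finite computations with the same run in~$M$ or the same run in~$M'$. A goal is \emph{$K$-closed} if it does not separate two computations whose prefixes of each length are $\equiv_K$-related. This assumption can exclude every non-trivial goal.

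\begin{exa}
Let both players choose from $\{0,1\}$ at every state, and let all labels be empty, so that all states are bisimilar. The \emph{bit} of a direction is the sum of its components modulo~$2$. In~$M$, every direction leads from the initial state~$u$ to~$t_0$, and a direction with bit~$j$ leads from either of $t_0,t_1$ to~$t_j$. The structure~$M'$ adds a new initial state, which loops on bit~$0$ and moves to~$u$ on bit~$1$.

A run of~$M$ reveals every bit but the first. A run of~$M'$ reveals every bit but the one after the first~$1$. So the goal ``infinitely many bits are~$1$'' is run-based in both, as is any other property of the bit sequence that ignores finite changes. Corollary~\ref{cor:two} covers all these goals.

On the other hand, flipping the first bit and flipping the bit after the first~$1$ are the two moves of the reflected Gray code, and they connect all words of a given length. Indeed, by induction, the words of length $k+1$ with a given last bit are connected, and the second move joins $0^{k-1}10$ to $0^{k-1}11$. Thus $\equiv_K$ relates any two finite computations of equal length. The only $K$-closed goals are the empty set and the set of all computations.
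\end{exa}

\subsection*{Restrictions on Simultaneous Moves}
Among restrictions on who may move together, only the turn-based and two-player ones guarantee invariance. Let $H$ be a non-empty family of subsets of~$\Ag$ that is closed under subsets. A structure has \emph{shape}~$H$ if its set of active players at each state belongs to~$H$.

\begin{cor}
Bisimilarity preserves the existence of equilibria for all structures of shape~$H$ and all trace-based preferences if and only if $|\bigcup H|\le2$ or every member of~$H$ has at most one element.
\end{cor}
\begin{proof}
In either of these cases, (R1) and (R2) show that all structures of shape~$H$ are reconcilable, and Theorem~\ref{thm:reconcilable} applies. Otherwise, after renaming players, $H$ contains $\{1,2\}$ and~$\{3\}$. The example of Section~\ref{sec:example}, with all further players inactive, then has shape~$H$.
\end{proof}

\section{The Complexity of Invariance}\label{sec:lower}

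We now show that the exponential bounds of Sections~\ref{sec:traces} and~\ref{sec:existence} are matched by bisimilar structures with three players. We modify~$M_0$ so that deterring both suspects at~$r$ requires a tree automaton to accept a given tree.

\subsection*{Tree Automata}
Let $\Sigma$ be a finite ranked alphabet. A \emph{tree} is a finite or infinite ordered tree labelled by~$\Sigma$, in which a node whose symbol has arity~$m$ has $m$ children. A top-down automaton has transitions $(q,\sigma,q_1,\dots,q_m)$, where $\sigma$ has arity~$m$. It \emph{accepts a tree from~$q$} if states can be assigned to the nodes, with $q$ at the root, so that every node matches a transition. Deciding whether such an automaton~$\mathcal A$ accepts all \emph{finite} trees from its initial state~$q_0$ is \EXP-complete~\cite{Sei90}, \cite[Section~1.7]{TATA}. We call $\mathcal A$ \emph{universal} in this case. We may assume that some symbol has positive arity.

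Extend $\mathcal A$ to an automaton~$\mathcal B$ with three new states. The state~$\top$ has the transition $(\top,\sigma,\top,\dots,\top)$ for every~$\sigma$. The state~$\infty$ has all transitions that send~$\infty$ to exactly one child and $\top$ to the others. The new initial state~$q_*$ has copies of the transitions of~$q_0$ and of~$\infty$. By K\"onig's lemma, $\mathcal B$ accepts every infinite tree from~$q_*$, and it accepts the same finite trees as~$\mathcal A$. Finally, repeatedly delete states without transitions, together with the transitions that mention them. This does not affect acceptance and deletes none of the new states.

\subsection*{The Construction}
Let $\Lambda$ be the disjoint union of~$\Sigma$ and the numbers from~$1$ to the largest arity. We use the elements of $\Lambda\cup\{0,\#\}$ as labels, each represented by a fresh proposition. A state with successors $t_0,\dots,t_{m-1}$ is \emph{contested} if players~$1$ and~$2$ each choose a number below~$m$, player~$3$ is inactive, and the sum modulo~$m$ selects the successor. At such a state, each of players~$1$ and~$2$ can reach every successor by deviating alone.

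The structure~$N$ is obtained from~$M_0$ by replacing the transitions out of~$r$ as follows. Players who are not mentioned at a state are inactive there.
\begin{itemize}
\item At $r$, player~$3$ chooses between two states $a$ and~$b$, both with empty label.
\item At $a$, player~$2$ chooses between $(\top,0)$ and~$c^\#$. At~$b$, she chooses between $(q_*,0)$ and~$c$.
\item A state $(q,j)$, where $q$ is a state of~$\mathcal B$, has label~$j$. Player~$3$ chooses a transition of~$\mathcal B$ from~$q$, and this transition is the next state.
\item A transition $(q,\sigma,q_1,\dots,q_m)$ has label~$\sigma$. If $m=0$, it is a sink. Otherwise player~$1$ chooses $j\in\{1,\dots,m\}$, and the next state is $(q_j,j)$.
\item For each $v\in\Lambda$ there is a state~$c_v$ with label~$v$. The states $c$ and~$c^\#$ have label~$0$. All these states are contested, with the states~$c_v$ as successors. The state~$c^\#$ has one more successor, a sink with label~$\#$.
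\end{itemize}
We tag every action with the state at which it is available. Distinct states are then not bisimilar, so $N=N_{\min}$. The construction takes polynomial time.

The part~$N_r$ is reconcilable. Indeed, an unprescribed move in~$N_r$ has more than one suspect only if it starts at a contested state. The suspects are then players~$1$ and~$2$, and player~$3$ is never active again, so (R2) applies.

Put $\Omega=0\Lambda^\omega$ and $\Omega^\#=\Omega\cup\{0\#^\omega\}$. For a tree~$T$, let $\Br(T)\subseteq\Omega$ be the set of words $0\sigma_0j_1\sigma_1j_2\cdots$ that list the symbols and child numbers along the maximal branches of~$T$, with the symbol at a leaf repeated forever. If $\Br(T')\subseteq\Br(T)$, then every node of~$T'$ is a node of~$T$ with the same symbol. Since symbols determine the number of children, this forces $T'=T$.

For a profile~$g$ of~$N_r$, let $E_i(g)$ be $\Tr_i(g)$ with the two initial empty labels removed from each trace.

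\begin{lem}\label{lem:gadget}
Let $g$ range over the run-based profiles of~$N_r$.
\begin{enumerate}
\item If $g$ chooses~$a$, then $E_2(g)=\Omega^\#$, and $E_1(g)$ is either $\Omega^\#$ or $\Br(T)$ for some tree~$T$. Every tree arises in this way.
\item If $g$ chooses~$b$, then $E_2(g)=\Omega$, and $E_1(g)$ is either $\Omega$ or $\Br(T)$ for some tree~$T$ accepted from~$q_*$. Every such tree arises in this way.
\end{enumerate}
\end{lem}
\begin{proof}
Against any profile, each of players~$1$ and~$2$ can produce exactly the traces~$\Omega$ from~$c$, and exactly the traces~$\Omega^\#$ from~$c^\#$. All traces from a state $(q,0)$ lie in~$\Omega$. This gives the values of $E_2(g)$. It also gives $E_1(g)$ when $g$ has player~$2$ move to~$c$ or~$c^\#$.

Otherwise, every $1$-deviation enters $(q,0)$, where $q=\top$ in case~(1) and $q=q_*$ in case~(2). From there, a history of a $1$-deviation is determined by the child numbers that player~$1$ has chosen, that is, by a node of a tree. The strategy of player~$3$ assigns a transition to each such node. It thus describes a tree~$T$ and a witness that $T$ is accepted from~$q$, and $E_1(g)=\Br(T)$. Conversely, player~$3$ can follow any such witness. It remains to note that every tree is accepted from~$\top$.
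\end{proof}

\begin{lem}\label{lem:universal}
If $\mathcal A$ is universal, then $N_{\max}\sqsubseteq N$.
\end{lem}
\begin{proof}
A run-based profile of $N_{\max}$ is an arbitrary profile~$f$ of~$N$. Each of $s_0$, $s_1$, and~$s_2$ is reached by a unique finite computation, so we can let a run-based profile~$g$ copy~$f$ at these states. We must define the continuation~$g'$ of~$g$ from~$r$ so that $\Tr_i(g)\subseteq\Tr_i(f)$ for all $i\in I$. Only deviations that reach~$r$ need attention.

Suppose that $f$ prescribes different bits at~$s_2$. Flipping one bit leads to~$x$, so a deviation can reach~$r$ only by the prescribed direction. We obtain~$g'$ by applying Lemma~\ref{lem:merge} in~$N_r$ to the continuation of~$f$ after that direction.

Suppose instead that $f$ prescribes equal bits. A deviation can then reach~$r$ only if a player $i\in\{1,2\}$ flips her bit. Let $f^i$ be the continuation of~$f$ after she does so. We need $E_i(g')\subseteq E_i(f^i)$ for $i=1,2$, and by Lemma~\ref{lem:merge} we may assume that $f^1$ and~$f^2$ are run-based. By Lemma~\ref{lem:gadget}, we have $\Omega\subseteq E_2(f^2)$, and $\Br(T)\subseteq E_1(f^1)$ for some tree~$T$. Since $\mathcal A$ is universal, $T$ is accepted from~$q_*$. Lemma~\ref{lem:gadget}(2) now provides~$g'$ with $E_1(g')=\Br(T)$ and $E_2(g')=\Omega$.
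\end{proof}

\begin{lem}\label{lem:nonuniversal}
If $\mathcal A$ is not universal, then there are LTL goals for which $N_{\max}$ has an equilibrium and $N$ has none.
\end{lem}
\begin{proof}
Let $T$ be a finite tree that is not accepted from~$q_*$. The set $\Br(T)$ consists of finitely many ultimately constant words, so it is defined by an LTL formula~$\psi$. A run passes through~$r$ exactly when $p_3$ never holds on it. Take the goals
\[
\gamma_1=\F p_1\vee(\G\neg p_3\wedge\X^4\neg\psi),\qquad
\gamma_2=\F(p_2\vee\#),\qquad
\gamma_3=\F p_3.
\]

In $N_{\max}$, let the players move to~$s_2$ and play $(0,0)$. After $(1,0)$, let them follow a profile with $E_1=\Br(T)$, and after $(0,1)$ a profile with $E_2=\Omega$. Both exist by Lemma~\ref{lem:gadget}. Player~$3$ wins, and neither of the others can win by deviating. So this is an equilibrium.

In $N$, no equilibrium passes through~$s_1$ or~$r$, for the reasons given in Section~\ref{sec:example}. Suppose that an equilibrium ends in~$x$, where players~$1$ and~$2$ both lose, and let $g$ be its continuation from~$r$. To deter player~$2$, it must have $0\#^\omega\notin E_2(g)$, so it chooses~$b$. To deter player~$1$, it must have $E_1(g)\subseteq\Br(T)$. But $E_1(g)$ is either the infinite set~$\Omega$, or $\Br(T')$ for an accepted tree $T'\ne T$. Neither is contained in $\Br(T)$.
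\end{proof}

Together with the characterisations, these lemmas give our main theorem.

\begin{thm}\label{thm:main}
For every fixed number $n\ge3$ of players, each of the following problems is \EXP-complete.
\begin{enumerate}
\item Given finite bisimilar structures $M$ and~$M'$, do they have equilibria for the same Borel goals?
\item Given a finite structure~$M$, do all structures bisimilar to it have equilibria for the same Borel goals?
\item Given finite bisimilar structures $M$ and~$M'$, do they sustain the same traces for all trace-based preferences?
\item Given a finite structure~$M$, do all structures bisimilar to it sustain the same traces for all trace-based preferences?
\end{enumerate}
The answers to (1) and~(2) are unchanged if only $\omega$-regular goals are considered. When $n$ is part of the input, (1) and~(2) are decidable, and (3) and~(4) remain \EXP-complete. For $n\le2$, all four answers are always positive.
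\end{thm}
\begin{proof}
By Lemma~\ref{lem:sandwich}, problems (2) and~(4) are problems (1) and~(3) for the pair $M_{\max},M_{\min}$. The upper bounds and the claim about $\omega$-regular goals thus follow from Theorems~\ref{thm:traces}, \ref{thm:traces-upper}, and~\ref{thm:existence}, applied in both directions.

For the lower bounds, map $\mathcal A$ to~$N$, or to the pair $N_{\max},N$, adding $n-3$ players who are never active. Recall that $N=N_{\min}$. If $\mathcal A$ is universal, all four answers are positive, by Lemma~\ref{lem:universal}, Theorem~\ref{thm:traces}, and Lemma~\ref{lem:sandwich}. Otherwise all four are negative, by Lemma~\ref{lem:nonuniversal}. The claim for $n\le2$ follows from Corollary~\ref{cor:two}.
\end{proof}

By the time hierarchy theorem, no \EXP-hard problem can be solved in polynomial time. The following consequence is therefore unconditional.

\begin{cor}\label{cor:nopoly}
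No relation decidable in polynomial time holds of exactly those pairs of finite bisimilar three-player structures that have equilibria for the same Borel goals. The same is true for $\omega$-regular goals and for LTL goals.
\end{cor}
\begin{proof}
The reduction above is correct for all three classes. Its positive instances agree for all trace-based preferences, and its negative instances are separated by LTL goals.
\end{proof}

\section{Concluding Remarks and Related Work}

For a finite structure, one can decide whether minimisation up to bisimilarity is sound for equilibrium analysis before the goals are known. With two players it always is. With three, the question is already \EXP-complete, even if no more than two players ever move at once. We close by comparing these results with the nearest earlier work.

\subsection*{Suspects and Game Simulation}
Suspects, the suspect game, and its correspondence with Nash equilibria are due to Bouyer et al.~\cite{BBMU15}. They also use matching-pennies gadgets to eliminate unwanted equilibria, as we do at the state~$s_1$. Their algorithms take the goals as part of the input, whereas Theorem~\ref{thm:existence} quantifies over all Borel goals. Their game simulation is a sufficient condition for transferring equilibria. Theorems~\ref{thm:traces} and~\ref{thm:existence} give conditions that are also necessary.

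\subsection*{Equivalences between Games}
Alur et al.~\cite{AHKV98} proved that alternating trace containment is \EXP-complete. That relation treats one coalition at a time and always holds between bisimilar structures, so its lower bound does not apply to our problems. Van Benthem, Bezhanishvili, and Enqvist~\cite{BBE17} compare finite games through the outcome sets of strategies and through bisimulations between profiles. They suggest equivalences based on equilibria as a next step. By Theorem~\ref{thm:traces}, mutual deviation containment is the coarsest equivalence on finite structures that preserves equilibrium traces for all trace-based preferences. Reconcilability is a local condition with a global consequence, in the spirit of the work of Bordais, Bouyer, and Le~Roux on determinacy~\cite{BBL21}.

\subsection*{Quantification over Borel Sets}
Condition~(1) of Theorem~\ref{thm:existence} quantifies over Borel sets of branches of a tree. Boja\'nczyk, Casares, Manthe, and Parys~\cite{BCMP26} study monadic second-order logic with such quantifiers. They derive its decidability from a conjecture on finite-memory determinacy for games on tree-like arenas that combine Muller and Borel conditions. The suspect game is a particularly simple game of this general kind, because its set of suspects stabilises. Lemma~\ref{lem:positional} proves directly what we need, and none of our results depends on the conjecture.

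\subsection*{Open Questions}
We do not know whether the separating goals in Theorem~\ref{thm:existence} can always be chosen in LTL. If only LTL goals are allowed, our results show that preservation of existence is \EXP-hard, but they do not give a decision procedure. We also leave open the case of non-Borel goals in that theorem, and the exact complexity of its conditions when the number of players is part of the input.

\end{document}
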